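\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\def\arXiv#1{\href{http://arxiv.org/abs/#1}{arXiv:#1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Flat bands from Liouville's theorem]{Flat bands in the chiral model of magic angles from Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becker, Humbert and Zworski showed that in the chiral model of twisted bilayer graphene one zero mode away from the Dirac points forces a flat band. We prove this by comparing the zero mode with its own rotation. Liouville's theorem then shows that it vanishes somewhere, and the classical theta function argument applies. Protected states, perturbation theory and analyticity of the potential are not needed. We also obtain short proofs of their theorems on the multiplicity, the zeros and the Chern number of the flat band.
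\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the chiral limit \cite{SGG,TKV} of the Bistritzer--MacDonald model \cite{BM} of twisted bilayer graphene. For $\alpha\in\CC$ its Hamiltonian is
\begin{equation}
\label{eq:H}
\begin{gathered}
H(\alpha):=\begin{pmatrix}0&D(\alpha)^*\\ D(\alpha)&0\end{pmatrix},\qquad
D(\alpha):=2D_{\bar z}+\alpha V,\\
D_{\bar z}:=-i\partial_{\bar z},\qquad
V(z):=\begin{pmatrix}0&U(z)\\ U(-z)&0\end{pmatrix}.
\end{gathered}
\end{equation}
We use the coordinates of Becker--Humbert--Zworski \cite{BHZ}:
\[
\omega:=e^{2\pi i/3},\quad \Lambda:=\ZZ\oplus\omega\ZZ,\quad
\Lambda^*:=\tfrac{4\pi i}{\sqrt3}\Lambda,\quad K:=\tfrac43\pi,\quad
\langle z,w\rangle:=\Re (z\bar w).
\]
Thus $p\in\Lambda^*$ exactly when $e^{i\langle p,\gamma\rangle}=1$ for all $\gamma\in\Lambda$, and $\omega K\equiv K$, $3K\equiv0$ modulo $\Lambda^*$. The potential is any $U\in C^\infty(\CC)$ with
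\begin{equation}
\label{eq:U}
U(z+\gamma)=e^{i\langle\gamma,K\rangle}U(z),\quad \gamma\in\Lambda,\qquad
U(\omega z)=\omega U(z).
\end{equation}
In \cite{BHZ}, $U$ is also taken to be real analytic and to have a reflection symmetry. We make neither assumption.

For $k\in\CC$, let $L^2_k$ consist of the $u\in L^2_{\rm loc}(\CC;\CC^2)$ satisfying the Bloch condition
\begin{equation}
\label{eq:Bloch}
u(z+\gamma)=M_k(\gamma)u(z),\quad\gamma\in\Lambda,\qquad
M_k(\gamma):=\begin{pmatrix}e^{i\langle k-K,\gamma\rangle}&0\\0&e^{i\langle k+K,\gamma\rangle}\end{pmatrix}.
\end{equation}
On $L^2_k\oplus L^2_k$ the operator $H(\alpha)$ has discrete spectrum. Its eigenvalues, repeated according to multiplicity, are $\pm E_j(\alpha,k)$, $j\geq1$, where $0\leq E_1\leq E_2\leq\cdots$. The elements of $\mathcal K_0:=\{K,-K\}+\Lambda^*$ are the \emph{Dirac points}.

\medskip
\noindent
{\bf Definition.} \emph{We call $\alpha$ {\em magic}, and write $\alpha\in\mathcal A$, when the lowest band is flat at zero: $E_1(\alpha,k)=0$ for every $k\in\CC$.}

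\medskip
Our main purpose is an elementary proof of \cite[Theorem 1]{BHZ}, according to which this can be tested at a single momentum.

\begin{theo}
\label{t:flat}
Let $U$ satisfy \eqref{eq:U} and let $\alpha\in\CC$. Then
\[
\exists\,k\notin\mathcal K_0\ \ \ E_1(\alpha,k)=0
\quad\Longleftrightarrow\quad
\forall\,k\in\CC\ \ \ E_1(\alpha,k)=0 .
\]
\end{theo}

The same tools give the other three theorems of \cite{BHZ}. To state them we put
\[
N_k:=\ker_{L^2_k}D(\alpha),\qquad \zeta(k):=\frac{\sqrt3\,k}{4\pi i},
\]
so that $\zeta(\Lambda^*)=\Lambda$.

\begin{theo}
\label{t:mult}
For $\alpha\in\mathcal A$ the dimension of $N_k$ does not depend on $k$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $E_j(\alpha,k)>0$ for all $j>1$ and all $k\in\CC$;
\item[(ii)] $\dim N_k=1$ for all $k\in\CC$;
\item[(iii)] $\dim N_k=1$ for some $k\in\CC$.
\end{enumerate}
\end{theo}

The equivalence is \cite[Theorem 2]{BHZ}; constancy of the dimension in general is part of \cite[Theorem 1]{BHZdeg}. When (i)--(iii) hold, the magic $\alpha$ is called \emph{simple}. In that case the zeros of the Bloch functions are explicit.

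\begin{theo}
\label{t:zeros}
If $\alpha\in\mathcal A$ is simple, then the zero set of any $u\in N_k\setminus\{0\}$ is $\zeta(k)+\Lambda$. The zeros have order one, meaning that $\partial_zu\neq0$ there. For $k=-K$ they are the stacking points $z_S+\Lambda$, $z_S:=i/\sqrt3$.
\end{theo}

The last theorem concerns the topology of the band; the bundle is defined in \S\ref{s:chern}.

\begin{theo}
\label{t:chern}
If $\dim N_0=1$, then the spaces $\ker_{L^2_0}(D(\alpha)+k)$ form a line bundle $L$ over $\CC/\Lambda^*$ with $c_1(L)=-1$.
\end{theo}

\noindent
{\bf Earlier proofs.}
We know of two approaches to Theorem \ref{t:flat}. Both start from the \emph{protected states}, that is, from the theorem that $N_{\pm K}\neq\{0\}$ for all $\alpha$. That theorem is proved by decomposing under the symmetry group and deforming from $\alpha=0$; see \cite[Proposition 2.1]{BHZ}.

The first approach is spectral. It is due to Becker--Embree--Wittsten--Zworski \cite{BEWZ}, is followed in \cite[Proposition 2.2]{BHZ}, and was put in abstract form by Galkowski--Zworski \cite{GZ}. It uses analytic Fredholm theory and a connectedness argument in $\alpha$.

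The second approach, in \cite[\S3]{BHZdeg}, takes the Wronskian of the given zero mode and a protected state, and concludes that the protected state has a zero. A zero produces a flat band by the theta function argument of Tarnopolsky--Kruchkov--Vishwanath \cite{TKV}, which has a precursor in \cite{DN}. The closest work to ours is the earlier paper of Popov--Milekhin \cite{PM}. They observed that if two zero modes at different momenta have vanishing Wronskian, then they have zeros, since otherwise their quotient would be a bounded entire function. We refer to \cite{Z} for a survey and to \cite{IN} for an account in terms of holomorphic vector bundles.

We borrow the two applications of Liouville's theorem from \cite{PM} and the theta function step from \cite{TKV}. The new point is that no second zero mode has to be found: we compare $u(z)$ with $u(\omega z)$. The two agree at $z=0$, so if $u$ has no zeros they agree everywhere. This contradicts \eqref{eq:Bloch} at a fixed point of the rotation on $\CC/\Lambda$, unless $k$ is a Dirac point. (Vanishing forced by symmetry at such points is familiar from \cite{TKV}, \cite[Proposition 2.1]{BHZ} and \cite[Proposition 3.6]{BZ}.) Protected states drop out of the proof, and $\alpha$ stays fixed throughout.

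\medskip
\noindent
{\bf Remark.} Section \ref{s:flat} contains the entire proof of Theorem \ref{t:flat}. Besides Liouville's theorem, it uses elliptic regularity, the identity $\partial_{\bar z}(1/z)=\pi\delta_0$, and the zeros and periodicity of the Jacobi theta function. The spectral approach also shows that $\mathcal A$ is discrete, which we neither use nor reprove.

\section{Rotational symmetry and flat bands}
\label{s:flat}

By a \emph{solution} we mean a distribution $u$ on $\CC$, with values in $\CC^2$, such that $D(\alpha)u=0$. Solutions are smooth since $D(\alpha)$ is elliptic. For $u\in N_k$ the function $|u|$ is $\Lambda$-periodic by \eqref{eq:Bloch}, so $u$ is bounded.

\subsection{Symmetries and the Wronskian}

We record three direct consequences of \eqref{eq:H} and \eqref{eq:U}.

First, the antilinear involution $u(z)\mapsto\overline{u(-z)}$ preserves $L^2_k$ and conjugates $D(\alpha)$ to $D(\alpha)^*$, because $\overline{V(-z)}=V(z)^*$. The kernel of $H(\alpha)$ on $L^2_k\oplus L^2_k$ therefore has dimension $2\dim N_k$, that is,
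\begin{equation}
\label{eq:count}
\#\{j\geq1:E_j(\alpha,k)=0\}=\dim N_k .
\end{equation}

Second, if $u$ is a solution then so is $v(z):=u(\omega z)$:
\[
2D_{\bar z}v(z)=\bar\omega\,(2D_{\bar z}u)(\omega z)=-\alpha\bar\omega V(\omega z)v(z)=-\alpha V(z)v(z).
\]

Third, any two solutions satisfy $2D_{\bar z}\det(u,v)=-\alpha(\tr V)\det(u,v)=0$. By Liouville's theorem,
\begin{equation}
\label{eq:W}
\det(u,v)\ \text{ is constant if $u$ and $v$ are bounded solutions.}
\end{equation}

\subsection{Existence of a zero}

\begin{prop}
\label{p:zero}
If $k\notin\mathcal K_0$, then every $u\in N_k$ vanishes at some point.
\end{prop}

\begin{proof}
Suppose that $u$ has no zeros. By periodicity, $|u|$ is then bounded below by a positive constant. The bounded solution $v(z):=u(\omega z)$ has $v(0)=u(0)$, so \eqref{eq:W} gives $\det(u,v)\equiv0$. Hence $v=gu$ for a smooth bounded scalar function $g$ with $g(0)=1$. From $0=D(\alpha)v=(2D_{\bar z}g)u$ we see that $g$ is entire. Thus $g\equiv1$, that is, $u(\omega z)=u(z)$ for all $z$.

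Since $k\notin\mathcal K_0$, the two characters $\gamma\mapsto e^{i\langle k\pm K,\gamma\rangle}$ of $\Lambda$ are nontrivial. A group is never the union of two proper subgroups, so there is $\gamma\in\Lambda$ at which both differ from $1$. The point $a:=\gamma/(\omega-1)$ satisfies $\omega a=a+\gamma$, and therefore
\[
u(a)=u(\omega a)=u(a+\gamma)=M_k(\gamma)u(a).
\]
As $1$ is not an eigenvalue of $M_k(\gamma)$, we get $u(a)=0$, a contradiction.
\end{proof}

\subsection{The theta function argument}

The Jacobi theta function $\theta(z):=\theta_1(z|\omega)$ is entire, its zeros are simple and form the lattice $\Lambda$, and
\[
\theta(z+1)=-\theta(z),\qquad \theta(z+\omega)=-e^{-\pi i\omega-2\pi iz}\theta(z);
\]
see \cite[Chapter I]{M}. For $p\in\CC$ define the meromorphic function
\begin{equation}
\label{eq:f}
f_p(z):=e^{iz\Re p}\,\frac{\theta(z-\zeta(p))}{\theta(z)} .
\end{equation}
Its poles are at most simple and lie in $\Lambda$. Translation by $1$ multiplies it by $e^{i\Re p}$, and translation by $\omega$ multiplies it by $e^{i\omega\Re p+\sqrt3p/2}=e^{i\langle p,\omega\rangle}$. Thus
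\begin{equation}
\label{eq:fper}
f_p(z+\gamma)=e^{i\langle p,\gamma\rangle}f_p(z),\quad\gamma\in\Lambda .
\end{equation}
The following lemma is the construction of \cite{TKV}.

\begin{lemm}
\label{l:theta}
If $u\in N_k\setminus\{0\}$ and $u(a)=0$, then $f_p(\bullet-a)u\in N_{k+p}\setminus\{0\}$ for every $p\in\CC$.
\end{lemm}

\begin{proof}
The function $f:=f_p(\bullet-a)$ is locally integrable, and $D_{\bar z}f$ is a sum of multiples of delta functions at points of $a+\Lambda$. The smooth function $u$ vanishes at these points, so in the sense of distributions
\[
D(\alpha)(fu)=fD(\alpha)u+(2D_{\bar z}f)u=0 .
\]
Hence $fu$ is a solution, and in particular is smooth. It lies in $L^2_{k+p}$ by \eqref{eq:fper}, and it is nonzero because the zeros of $f$ are isolated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flat}]
Let $E_1(\alpha,k)=0$ with $k\notin\mathcal K_0$. By \eqref{eq:count} there is $u\in N_k\setminus\{0\}$, and by Proposition \ref{p:zero} it has a zero. Lemma \ref{l:theta} gives $N_{k+p}\neq\{0\}$, hence $E_1(\alpha,k+p)=0$, for all $p\in\CC$. The opposite implication is trivial.
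\end{proof}

\section{Proofs of Theorems \ref{t:mult} and \ref{t:zeros}}
\label{s:zeros}

Put $N_k(a):=\{u\in N_k:u(a)=0\}$. The multiplication in Lemma \ref{l:theta} moves the zero from $a$ to $a+\zeta(p)$, and so defines an injective linear map
\begin{equation}
\label{eq:move}
f_p(\bullet-a):N_k(a)\longrightarrow N_{k+p}(a+\zeta(p)).
\end{equation}
Indeed, for $p\notin\Lambda^*$ we have $f_p(\zeta(p))=0$. For $p\in\Lambda^*$ the function $f_p$ is entire, and elements of $N_k(a)$ vanish at $a+\zeta(p)\in a+\Lambda$.

\begin{proof}[Proof of Theorem \ref{t:mult}]
Since $\alpha\in\mathcal A$, all the spaces $N_k$ are nonzero. Take $u_0\in N_0\setminus\{0\}$. It has a zero by Proposition \ref{p:zero}, so \eqref{eq:W} gives $\det(u_0,v)\equiv0$ for every bounded solution $v$. Any two bounded solutions are thus parallel at a point where $u_0\neq0$, and then, by \eqref{eq:W} again, at every point. Consequently, evaluation at any point has rank at most one on $N_k$.

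Given $k$ and $k'$, choose a point $b$ at which some element of $N_{k'}$ does not vanish, and put $a:=b-\zeta(k'-k)$. Using \eqref{eq:move} for the middle inequality, we find
\[
\dim N_k-1\leq\dim N_k(a)\leq\dim N_{k'}(b)\leq\dim N_{k'}-1 .
\]
As $k$ and $k'$ are arbitrary, $\dim N_k$ is constant. This gives (ii)$\Leftrightarrow$(iii), and \eqref{eq:count} gives (i)$\Leftrightarrow$(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:zeros}]
We first show that $u\in N_k\setminus\{0\}$ has at most one zero modulo $\Lambda$, and that this zero has order one. If not, then $u(a)=u(b)=0$, where either $b\notin a+\Lambda$, or $b=a$ and $\partial_zu(a)=0$. In the second case the equation gives $\partial_{\bar z}u(a)=0$ as well, so $u=O(|z-a|^2)$. In both cases $v:=f_p(\bullet-a)u$ vanishes at $b$, for any $p$. Two applications of Lemma \ref{l:theta} give
\[
w:=f_{-p}(\bullet-b)v\in N_k\setminus\{0\}.
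\]
Choose $p$ so that $u$ does not vanish at $c:=a+\zeta(p)$. Then $c\notin b+\Lambda$, and $v(c)=0$ by \eqref{eq:move}, so $w(c)=0$. Hence $u$ and $w$ are linearly independent, which contradicts $\dim N_k=1$.

Next let $u_0$ span $N_0$. We claim that $u_0(0)=0$. Since $M_0(\omega\gamma)=M_0(\gamma)$, the solution $u_0(\omega\,\bullet)$ belongs to $N_0$, and so is a multiple of $u_0$. If $u_0(0)\neq0$, the two must be equal. From $\omega z_S=z_S-(1+\omega)$ we then get
\[
u_0(\pm z_S)=M_0(\mp(1+\omega))\,u_0(\pm z_S).
\]
The eigenvalues of these matrices are $\omega$ and $\bar\omega$, so $u_0$ vanishes at both $z_S$ and $-z_S$. As $2z_S\notin\Lambda$, this contradicts the first paragraph.

It now follows from \eqref{eq:move} that $N_k$ is spanned by $f_ku_0$, which vanishes at $\zeta(k)$. By the first paragraph this is its only zero modulo $\Lambda$, and it has order one. Finally, $\zeta(-K)=z_S$.
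\end{proof}

\section{Theorem \ref{t:chern} and the line bundle of a simple band}
\label{s:chern}

Assume that $\dim N_0=1$. Since $0\notin\mathcal K_0$, Theorems \ref{t:flat} and \ref{t:mult} show that $\alpha$ is magic and simple. Following \cite[\S5.2]{BHZ}, we define $L\to\CC/\Lambda^*$ by gluing the lines
\[
L_k:=\ker_{L^2_0}(D(\alpha)+k)=e^{-i\langle z,k\rangle}N_k
\]
according to the rule
\begin{equation}
\label{eq:glue}
(k,v)\sim(k+p,e^{-i\langle z,p\rangle}v),\qquad v\in L_k,\quad p\in\Lambda^* .
\end{equation}
We use the standard fact that the Chern number of a holomorphic line bundle over a compact Riemann surface is the number of zeros, with multiplicity, of any nonzero holomorphic section \cite[Chapter 1, \S1]{GH}.

\begin{proof}[Proof of Theorem \ref{t:chern}]
Let $u_0$ span $N_0$. By Theorem \ref{t:zeros} it vanishes to order one on $\Lambda$. As in the proof of Lemma \ref{l:theta}, $w:=u_0/\theta$ is a smooth solution, and $w(0)=\partial_zu_0(0)/\theta'(0)\neq0$. The line $L_k$ is spanned by
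\[
v_k(z):=e^{-i\langle z,k\rangle}f_k(z)u_0(z)=e^{\frac i2(z-\bar z)k}\,\theta(z-\zeta(k))\,w(z).
\]
This depends holomorphically on $k$, so $L$ is a holomorphic line bundle.

Choose a linear functional $\ell$ on $\CC^2$ with $\ell(w(0))=1$. The identification \eqref{eq:glue} does not change the value $v(0)$, so $v\mapsto\ell(v(0))$ is a section of the dual bundle $L^*$. On the frame $v_k$ it takes the value $\theta(-\zeta(k))$. It is therefore holomorphic and has exactly one zero on $\CC/\Lambda^*$, which is simple. Hence $c_1(L^*)=1$ and $c_1(L)=-1$.
\end{proof}

\noindent
{\bf Remark.} The value $c_1(L)=-1$ is the precise form of \cite[Theorem 4]{BHZ} given in \S5.2 of that paper. There, as in the original calculation \cite{LTKV}, it is obtained from the transformation law of the Bloch functions in $k$.

\begin{thebibliography}{99}

\bibitem{BEWZ} S.~Becker, M.~Embree, J.~Wittsten and M.~Zworski,
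\emph{Mathematics of magic angles in a model of twisted bilayer graphene},
Probab. Math. Phys. {\bf 3} (2022), 69--103.

\bibitem{BHZ} S.~Becker, T.~Humbert and M.~Zworski,
\emph{Fine structure of flat bands in a chiral model of magic angles},
\arXiv{2208.01628}.

\bibitem{BHZdeg} S.~Becker, T.~Humbert and M.~Zworski,
\emph{Degenerate flat bands in twisted bilayer graphene},
\arXiv{2306.02909}.

\bibitem{BZ} S.~Becker and M.~Zworski,
\emph{Dirac points for twisted bilayer graphene with in-plane magnetic field},
\arXiv{2303.00743}.

\bibitem{BM} R.~Bistritzer and A.~H.~MacDonald,
\emph{Moir\'e bands in twisted double-layer graphene},
Proc. Natl. Acad. Sci. USA {\bf 108} (2011), 12233--12237.

\bibitem{DN} B.~A.~Dubrovin and S.~P.~Novikov,
\emph{Ground states in a periodic field. Magnetic Bloch functions and vector bundles},
Soviet Math. Dokl. {\bf 22} (1980), 240--244.

\bibitem{GZ} J.~Galkowski and M.~Zworski,
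\emph{An abstract formulation of the flat band condition},
\arXiv{2307.04896}.

\bibitem{GH} P.~Griffiths and J.~Harris,
\emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{IN} V.~Iugov and N.~Nekrasov,
\emph{Yang--Mills flows for multilayered graphene},
\arXiv{2504.19097}.

\bibitem{LTKV} P.~J.~Ledwith, G.~Tarnopolsky, E.~Khalaf and A.~Vishwanath,
\emph{Fractional Chern insulator states in twisted bilayer graphene: an analytical approach},
Phys. Rev. Research {\bf 2} (2020), 023237.

\bibitem{M} D.~Mumford,
\emph{Tata Lectures on Theta I}, Birkh\"auser, 1983.

\bibitem{PM} F.~K.~Popov and A.~Milekhin,
\emph{Hidden wave function of twisted bilayer graphene: flat band as a Landau level},
\arXiv{2010.02915}.

\bibitem{SGG} P.~San-Jose, J.~Gonz\'alez and F.~Guinea,
\emph{Non-Abelian gauge potentials in graphene bilayers},
Phys. Rev. Lett. {\bf 108} (2012), 216802.

\bibitem{TKV} G.~Tarnopolsky, A.~J.~Kruchkov and A.~Vishwanath,
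\emph{Origin of magic angles in twisted bilayer graphene},
Phys. Rev. Lett. {\bf 122} (2019), 106405.

\bibitem{Z} M.~Zworski,
\emph{Mathematical results on the chiral models of twisted bilayer graphene} (with an appendix by M.~Yang and Z.~Tao),
J. Spectr. Theory {\bf 14} (2024), 1063--1107.

\end{thebibliography}

\end{document}
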